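\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{alg}[thm]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\cH}{\mathbf{H}}
\newcommand{\Sq}{\mathbf{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dK}{\dot{\mathbf{K}}}
\newcommand{\ro}{\operatorname{ro}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ld}{\lambda}
\newcommand{\wo}{w_\circ}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\lt}{\textup{lower terms}}

\begin{document}
\title[Monomial bases without multiplication formulas]
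{Monomial bases of affine $q$-Schur algebras without multiplication formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monomial bases are a basic tool in the Beilinson--Lusztig--MacPherson
approach to quantum $\fgl_n$. In the affine case, Lai and Luo attached to
each periodic matrix a product of bidiagonal generators of the $q$-Schur
algebra, and deduced its unitriangularity from multiplication formulas of
Du and Fu. We prove their theorem without any such formula. Each step of
their algorithm is a pointwise maximum or minimum of two periodic
functions. This forces Coxeter lengths to add, and the theorem then follows
from the subword property of the Bruhat order.
\end{abstract}
\maketitle

\section{Introduction}

The $q$-Schur algebra has a standard basis $\{[A]\}$ indexed by matrices.
Beilinson, Lusztig and MacPherson \cite{BLM90} showed that each $[A]$ is the
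leading term of a monomial in divided powers of Chevalley generators, and
they used these monomials to pass from $q$-Schur algebras to modified
quantum $\fgl_n$.

The affine $q$-Schur algebra $\Sq$ of \cite{GV93,Gr99,Lu99} needs more
generators in general. One may use the elements $[B]$ with $B$ bidiagonal.
They correspond to semisimple representations of the cyclic quiver, which
generate its Hall algebra \cite[\S3.5]{VV99}. We know of two earlier routes
to a unitriangular monomial basis in these generators. The first, followed
in \cite{DF14}, combines the monomial bases of the Hall algebra
\cite{DDX07} with the maps from that algebra to $\Sq$ and a triangular
relation in $\Sq$ \cite[\S\S3.6--3.7]{DDF12}. The second is due to Lai and
Luo \cite{LL17}, who gave an explicit algorithm producing bidiagonal
matrices $B_1,\dots,B_N$ with
\[
[B_1]\cdots[B_N]=[A]+\lt .
\]
Their proof starts from the complete expansion of $[B][C]$ for bidiagonal
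$B$, found by Du and Fu \cite[Proposition~3.6]{DF15}. They locate the
highest term of this expansion, evaluate its coefficient, and compare the
highest terms as $C$ varies.

Our purpose is to prove the theorem of Lai and Luo
\cite[Theorem~3.7 and Corollary~3.8]{LL17}, for the same monomials and for
all values of the parameters, directly from the definition of $\Sq$. We
encode a matrix by a pair $(f,h)$ of periodic functions. A step of the
algorithm then replaces $f$ by $\max(f,h+c)$ or $\min(f,h+c)$ for a constant
$c$. Since $\max$ and $\min$ preserve both strict and weak inequalities,
the step splits a set of inversions into two disjoint parts. It therefore
gives a length-additive factorization in the affine Weyl group, which
accounts at once for the leading term, its coefficient, and the lower terms.
Beyond the standard basis of $\Sq$, we use only textbook facts about Coxeter
groups and Hecke algebras. No structure constants, Hall algebras, flag
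varieties or Kazhdan--Lusztig bases are involved.

Length-additive factorizations of double cosets were introduced by
Williamson \cite{Wi08} and developed by Elias and Ko \cite{EK23}. Their
compatibility with the Bruhat order is established in \cite{EKLP23}.
Theorem~\ref{thm:adm} is an instance of the same principle, and we prove it
in full. What we add is the description of the Lai--Luo algorithm by maxima
and minima, which makes the principle apply without computation.

Section~\ref{sec:pre} fixes the notation and proves the few known lemmas on
the standard basis that we need. Section~\ref{sec:mono} contains the proof
of the main theorem (Theorem~\ref{thm:main} and Corollary~\ref{cor:basis}),
an example, and the passage to modified quantum affine $\fgl_n$.

We fix integers $n,d\geq1$ and an indeterminate $v$. We write
$\NN=\{0,1,2,\dots\}$, and linear combinations have coefficients in
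$\ZZ[v,v^{-1}]$. Pairs $(s,t)\in\ZZ^2$ are always counted modulo translation
by $(d,d)$. References to \cite{LL17} follow its arXiv version.

\section{Affine Hecke algebras and $q$-Schur algebras}\label{sec:pre}

\subsection{Affine Weyl groups}
Let $\tW$ be the group of bijections $w\colon\ZZ\to\ZZ$ with
$w(s+d)=w(s)+d$. For $s\not\equiv t\pmod d$, let $\tau_{s,t}\in\tW$ exchange
$s+rd$ and $t+rd$ for all $r\in\ZZ$ and fix the other integers. The elements
$\tau_{s,s+1}$ form the set $S$ of simple reflections of a Coxeter group $W$
(for $d=1$ we take $S=\emptyset$). We have
$\tW=\langle\pi\rangle\ltimes W$, where $\pi(s)=s+1$, and conjugation by
$\pi$ permutes $S$. The length and the Bruhat order are carried from $W$ to
each coset $\pi^zW$, and elements of different cosets are incomparable.

Let $\Lambda=\{\ld\in\NN^n\mid \ld_1+\dots+\ld_n=d\}$. Each $\ld\in\Lambda$
cuts $\ZZ$ into consecutive intervals $R_i^\ld$, $i\in\ZZ$, where
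\[
R_i^\ld=\{s\mid \ld_1+\dots+\ld_{i-1}<s\leq\ld_1+\dots+\ld_i\}
\quad(1\leq i\leq n)
\]
and $R^\ld_{i+n}=R^\ld_i+d$. Let $p_\ld\colon\ZZ\to\ZZ$ be the weakly
increasing function with value $i$ on $R_i^\ld$. Its stabilizer
$W_\ld=\{w\in\tW\mid p_\ld w=p_\ld\}$ is the usual Young subgroup. It is a
finite standard parabolic subgroup of $W$, with longest element $\wo^\ld$.

We use four standard facts. They are stated for $W$ in
\cite[\S\S1.4, 2.2, 2.4, 2.5, 8.3]{BB05} and extend to $\tW$ on multiplying
by powers of $\pi$.
\begin{enumerate}
\item[(W1)] The length $\ell(w)$ is the number of inversions of $w$, that
is, of pairs $(s,t)$ with $s<t$ and $w(s)>w(t)$.
\item[(W2)] The Bruhat order is generated by the relations $w<w\tau_{s,t}$,
where $s<t$, $s\not\equiv t\pmod d$ and $w(s)<w(t)$.
\item[(W3)] Let $w=\pi^z\tau_1\cdots\tau_m$ with $\tau_i\in S$. Every
$y\leq w$ has a reduced expression obtained by deleting some of the $\tau_i$.
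If $m=\ell(w)$, every deletion gives an element $y\leq w$.
\item[(W4)] Each coset $wW_\ld$ has a unique shortest element
$\underline w$, and $\ell(\underline w y)=\ell(\underline w)+\ell(y)$ for
$y\in W_\ld$. The map $w\mapsto\underline w$ preserves $\leq$.
\end{enumerate}

\subsection{Affine Hecke algebras}
The Hecke algebra $\cH$ has a basis $\{T_w\mid w\in\tW\}$, with
$T_wT_{w'}=T_{ww'}$ when $\ell(ww')=\ell(w)+\ell(w')$, and
$T_\tau^2=(v^2-1)T_\tau+v^2$ for $\tau\in S$. Put $T_X=\sum_{w\in X}T_w$ for
finite $X\subset\tW$, and put $x_\ld=T_{W_\ld}$. An element of $\cH$ has
\emph{leading term} $T_w$ if it is of the form $T_w+\sum_{y<w}c_yT_y$.

\begin{lem}\label{lem:lead}
Suppose that $H,H'\in\cH$ have leading terms $T_w,T_{w'}$ and that
$\ell(ww')=\ell(w)+\ell(w')$. Then $HH'$ has leading term $T_{ww'}$.
\end{lem}
\begin{proof}
Multiplying $H$ on the left and $H'$ on the right by powers of $T_\pi$, we
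may assume that $w,w'\in W$. Reduced words for $w$ and $w'$ concatenate to a
reduced word for $ww'$. Let $y\leq w$ and $y'\leq w'$. By (W3) and the
relations of $\cH$, each $T_z$ occurring in $T_yT_{y'}$ comes from a subword
of this word with at most $\ell(y)+\ell(y')$ letters. Hence $z<ww'$ unless
$(y,y')=(w,w')$, and in that case the product is $T_{ww'}$.
\end{proof}

\subsection{Periodic functions and affine $q$-Schur algebras}
Let $\Theta_d$ consist of the matrices $A=(a_{ij})_{i,j\in\ZZ}$ over $\NN$
with $a_{i+n,j+n}=a_{ij}$ whose rows $1,\dots,n$ have total sum $d$. The sums
of these rows form a vector $\ro(A)\in\Lambda$, and the sums of columns
$1,\dots,n$ form $\co(A)\in\Lambda$.

We describe such matrices by periodic multi-indices, as in
\cite[\S7]{VV99}. Let
\[
\cI=\{f\colon\ZZ\to\ZZ\mid f(s+d)=f(s)+n\text{ for all }s\},
\]
with $\tW$ acting on the right by composition. The \emph{weight} of $f$ is
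the element $\ld\in\Lambda$ with $\ld_i=|f^{-1}(i)|$. Choosing bijections
$f^{-1}(i)\to R_i^\ld$ periodically in $i$, we can write $f=p_\ld w$ with
$w\in\tW$. For $f,h\in\cI$ define $M(f,h)\in\Theta_d$ by
\[
M(f,h)_{ij}=\#\{s\in\ZZ\mid f(s)=i,\ h(s)=j\}.
\]
Its row and column sums are the weights of $f$ and $h$.

A pair $(f,h)$ amounts to an arbitrary list of $d$ points
$(f(s),h(s))\in\ZZ^2$, $1\leq s\leq d$. The group $\tW$ reorders the list and
translates its points independently by multiples of $(n,n)$, while $M(f,h)$
records the multiset of points modulo $(n,n)$. Therefore
\begin{equation}\label{eq:orbits}
M\text{ induces a bijection }(\cI\times\cI)/\tW\longrightarrow\Theta_d .
\end{equation}
In particular, the matrices $A$ with $\ro(A)=\ld$ and $\co(A)=\mu$ label the
double cosets in $W_\ld\backslash\tW/W_\mu$, through
\[
D_A=\{w\in\tW\mid M(p_\ld w,p_\mu)=A\}.
\]
This is the usual labelling: $a_{ij}=|R_i^\ld\cap wR_j^\mu|$ for $w\in D_A$.

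The affine $q$-Schur algebra is
$\Sq=\End_{\cH}\bigl(\bigoplus_{\ld\in\Lambda}x_\ld\cH\bigr)$. By
\cite[Theorem~2.2.4]{Gr99}, its summand $\Hom_{\cH}(x_\mu\cH,x_\ld\cH)$ has a
basis consisting of the maps
\[
e_A\colon x_\mu H\longmapsto T_{D_A}H,
\qquad \ro(A)=\ld,\quad\co(A)=\mu .
\]

\subsection{The standard basis}
The standard basis of $\Sq$ is given by
\[
[A]=v^{-d_A}e_A,\qquad
d_A=\sum_{\substack{1\leq i\leq n\\ j\in\ZZ}}\
\sum_{\substack{k\leq i\\ l>j}}a_{ij}a_{kl}.
\]
For $f\in\cI$ let $P(f)=\{(s,t)\mid f(s)<f(t)\}$. If $A=M(f,h)$, then $d_A$
counts the pairs $(s,t)$ with $f(s)\geq f(t)$ and $h(s)<h(t)$. In other words,
\begin{equation}\label{eq:d}
d_{M(f,h)}=\#\bigl(P(h)\setminus P(f)\bigr).
\end{equation}

The three lemmas of this subsection are known; see \cite[Lemma~7.1]{DF14},
\cite[Lemma~3.6]{FS14} and \cite[Lemma~7.2]{DF14}, respectively. We give
direct proofs.

\begin{lem}\label{lem:top}
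Let $A\in\Theta_d$, $\ld=\ro(A)$ and $\mu=\co(A)$. Then $D_A$ has a greatest
element $w_A$ in the Bruhat order, and $\ell(w_A)=d_A+\ell(\wo^\mu)$.
\end{lem}
\begin{proof}
Let $w$ be a maximal element of the finite set $D_A$, and put $f=p_\ld w$ and
$h=p_\mu$. If $s<t$ and either $f(s)=f(t)$ or $h(s)=h(t)$, then
$w\tau_{s,t}\in D_A$, so $w(s)>w(t)$ by (W2). Thus $w$ is decreasing on the
fibres of $f$ and on those of $h$.

It follows that $f$ is weakly decreasing on $R_j^\mu$, where it takes each
value $i$ exactly $a_{ij}$ times. So $A$ determines $f$. It also determines
$w$, which restricts to the decreasing bijection $f^{-1}(i)\to R_i^\ld$ for
each $i$. Being the only maximal element, $w$ is the greatest.

A pair $s<t$ is now an inversion of $w$ exactly when either $h(s)=h(t)$, or
$h(s)<h(t)$ and $f(s)\geq f(t)$. There are $\ell(\wo^\mu)$ pairs of the first
kind and $d_A$ of the second, so (W1) gives the length.
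\end{proof}

Write $A'\prec A$ if $A'$ and $A$ have the same row and column sums and
$w_{A'}<w_A$. In the expressions $e_A+\lt$ and $[A]+\lt$, the lower terms are
a linear combination of the $[A']$ with $A'\prec A$. The sets $D_{A'}$ with
given row and column sums are disjoint, so for
$\xi\in\Hom_{\cH}(x_\mu\cH,x_\ld\cH)$ Lemma~\ref{lem:top} gives
\begin{equation}\label{eq:test}
\xi=e_A+\lt
\quad\Longleftrightarrow\quad
\xi(x_\mu)\text{ has leading term }T_{w_A}.
\end{equation}

Lai and Luo measure lower terms by another order. Put
\[
\sigma_{ij}(A)=\sum_{k\leq i,\ l\geq j}a_{kl}\quad(i<j),
\qquad
\sigma_{ij}(A)=\sum_{k\geq i,\ l\leq j}a_{kl}\quad(i>j).
\]
Then $A'\leq_aA$ means that $A'$ and $A$ have the same row and column sums and
$\sigma_{ij}(A')\leq\sigma_{ij}(A)$ for all $i\neq j$. Lower terms in our sense
are also lower terms in theirs:

\begin{lem}\label{lem:order}
If $A'\prec A$, then $A'<_aA$.
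\end{lem}
\begin{proof}
For every $w\in\tW$ we have
\[
\sigma_{ij}\bigl(M(p_\ld w,p_\mu)\bigr)=\sum_{s\in\ZZ}\alpha(w(s))\beta(s).
\]
Here $\alpha$ and $\beta$ are the indicator functions of $\{p_\ld\leq i\}$ and
$\{p_\mu\geq j\}$ if $i<j$, and of $\{p_\ld\geq i\}$ and $\{p_\mu\leq j\}$ if
$i>j$. In both cases they are monotone in opposite directions. In a step
$w<w\tau_{s,t}$ of (W2), the exchanged pair $(s,t)$ changes the sum by
\[
\bigl(\alpha(w(s))-\alpha(w(t))\bigr)\bigl(\beta(t)-\beta(s)\bigr)\geq0,
\]
and likewise for each of its translates. So the sum weakly increases along the
Bruhat order.
\end{proof}

The last lemma is needed only for bar invariance. Recall the ring involution
of $\cH$ with $\overline v=v^{-1}$ and $\overline{T_w}=T_{w^{-1}}^{-1}$. It
satisfies $\overline{x_\mu}=v^{-2\ell(\wo^\mu)}x_\mu$, so it preserves each
$x_\mu\cH$. Conjugation by it is the bar involution of $\Sq$. This is a ring
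involution, and
$\overline\xi(x_\mu)=v^{2\ell(\wo^\mu)}\overline{\xi(x_\mu)}$.

A matrix is \emph{upper} (resp.\ \emph{lower}) \emph{bidiagonal} if its nonzero
entries lie in positions $(i,j)$ with $j-i\in\{0,1\}$ (resp.\
$j-i\in\{0,-1\}$).

\begin{lem}\label{lem:bar}
If $B\in\Theta_d$ is upper or lower bidiagonal, then $\overline{[B]}=[B]$.
\end{lem}
\begin{proof}
Let $\ld=\ro(B)$ and $\mu=\co(B)$. Take $w$ minimal in $D_B$, and put
$f=p_\ld w$ and $h=p_\mu$. By the argument of Lemma~\ref{lem:top}, $w$ is
increasing on the fibres of $f$ and of $h$. An inversion $(s,t)$ would thus
have $h(s)<h(t)$ and $f(s)>f(t)$. This is impossible, as the values of $h-f$
differ by at most $1$. Hence $w=\pi^z$ for some $z$, and
$D_B=\pi^z(\pi^{-z}W_\ld\pi^z)W_\mu$. Both subgroups here are standard
parabolic, so $D_B$ is closed downwards by (W3). Consequently there is no
$B'\prec B$.

Since $v^2\overline{T_\tau}=T_\tau+1-v^2$ for $\tau\in S$,
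Lemma~\ref{lem:lead} shows that $v^{2\ell(y)}\overline{T_y}$ has leading term
$T_y$ for all $y$. So
$v^{2d_B}\overline{e_B}(x_\mu)=v^{2\ell(w_B)}\overline{T_{D_B}}$ has leading
term $T_{w_B}$. By \eqref{eq:test} we get $v^{2d_B}\overline{e_B}=e_B$, as
required.
\end{proof}

\section{The monomial basis}\label{sec:mono}

\subsection{Admissible triples}
Call a triple $(f,g,h)$ in $\cI$ \emph{admissible} if
\[
P(f)\cap P(h)\subseteq P(g)\subseteq P(f)\cup P(h).
\]
This says that no comparison changes twice on the way from $f$ through $g$ to
$h$. It is akin to the hyperplane criterion for reduced expressions in
\cite{EK23}, and it takes the place of the admissible pairs of \cite{LL17}.

\begin{lem}\label{lem:max}
Let $f,h\in\cI$ and $c\in\ZZ$. If $g=\max(f,h+c)$ or $g=\min(f,h+c)$, then
$(f,g,h)$ is admissible.
\end{lem}
\begin{proof}
Clearly $g\in\cI$. If $f(s)<f(t)$ and $h(s)<h(t)$, then $g(s)<g(t)$. If
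$f(s)\geq f(t)$ and $h(s)\geq h(t)$, then $g(s)\geq g(t)$.
\end{proof}

\begin{thm}\label{thm:adm}
Let $(f,g,h)$ be admissible, and put $A=M(f,h)$, $B=M(f,g)$ and $C=M(g,h)$.
Then
\[
[B]\bigl([C]+\lt\bigr)=[A]+\lt .
\]
\end{thm}
\begin{proof}
By admissibility, $P(h)\setminus P(f)$ is the disjoint union of
$P(g)\setminus P(f)$ and $P(h)\setminus P(g)$. So \eqref{eq:d} gives
\begin{equation}\label{eq:add}
d_A=d_B+d_C .
\end{equation}

Let $\ld,\nu,\mu$ be the weights of $f,g,h$. By \eqref{eq:orbits} we may act on
the triple by $\tW$ and assume that $f=p_\ld w_A$ and $h=p_\mu$. Write
$g=p_\nu y$ and put $u=w_Ay^{-1}$. Then $y\in D_C$ and $u\in D_B$. We are free
to change $y$ within $W_\nu y$, so we may assume that $u$ is shortest in
$uW_\nu$. The element $u\wo^\nu\in D_B$ then has length
$\ell(u)+\ell(\wo^\nu)$, so $\ell(u)\leq d_B$ by Lemma~\ref{lem:top}. The same
lemma yields
\[
d_A+\ell(\wo^\mu)=\ell(uy)\leq\ell(u)+\ell(y)\leq d_B+d_C+\ell(\wo^\mu).
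\]
By \eqref{eq:add}, equality holds throughout. Hence $u\wo^\nu=w_B$ and $y=w_C$,
and lengths add in the product $w_A=uw_C$.

Let $X$ be the set of shortest elements of the cosets in $D_B/W_\nu$. By (W4),
$T_{D_B}=T_Xx_\nu$ and $u$ is the greatest element of $X$. Thus $e_B$ acts on
$x_\nu\cH$ as left multiplication by $T_X$, whose leading term is $T_u$. If
$\xi=e_C+\lt$, then $\xi(x_\mu)$ has leading term $T_{w_C}$. By
Lemma~\ref{lem:lead}, $(e_B\xi)(x_\mu)=T_X\,\xi(x_\mu)$ has leading term
$T_{w_A}$. So $e_B\xi=e_A+\lt$ by \eqref{eq:test}. Multiplying by
$v^{-d_B-d_C}=v^{-d_A}$ completes the proof.
\end{proof}

\subsection{The monomials of Lai and Luo}
The following is \cite[Algorithm~3.6]{LL17}.

\begin{alg}\label{alg}
Given $A\in\Theta_d$, set $U=(u_{ij})=A$ and record a list of matrices as
follows.
\begin{enumerate}
\item While $U$ is not lower triangular, let $k\geq1$ be maximal with some
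$u_{i,i+k}\neq0$. Record the upper bidiagonal matrix $B$ with $\ro(B)=\ro(U)$
and $b_{i,i+1}=u_{i,i+k}$ for all $i$. Then move every entry $u_{i,i+k}$ down
one row, adding it to the entry already there.
\item While $U$ is not lower bidiagonal, let $k\geq2$ be maximal with some
$u_{i,i-k}\neq0$. Record the lower bidiagonal matrix $B$ with $\ro(B)=\ro(U)$
and $b_{i,i-1}=u_{i,i-k}$ for all $i$. Then move every entry $u_{i,i-k}$ up one
row, adding it to the entry already there.
\item Record $U$.
\end{enumerate}
\end{alg}

Both loops stop, because $k$ decreases with each pass. Let $B_1,\dots,B_N$ be
the recorded matrices, in order. In \cite{LL17} they are denoted by
$B^{(1)},\dots,B^{(x)},B_{(1)},\dots,B_{(y)}$.

\begin{thm}[Lai--Luo]\label{thm:main}
For every $A\in\Theta_d$, the matrices $B_1,\dots,B_N$ lie in $\Theta_d$, and
\[
m_A:=[B_1]\cdots[B_N]=[A]+\lt .
\]
In particular, $m_A-[A]$ is a linear combination of the $[A']$ with $A'<_aA$.
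\end{thm}
\begin{proof}
We use induction on $N$. If $N=1$, then $B_1=A$. Otherwise let $C$ be the value
of $U$ after the first pass, so that the algorithm applied to $C$ records
$B_2,\dots,B_N$. Write $A=M(f,h)$.

If the first pass belongs to Step (1), then $k$ is the largest value of $h-f$.
Put $g=\max(f,h-k+1)$. Then $g(s)=f(s)+1$ where $h(s)-f(s)=k$, and $g(s)=f(s)$
elsewhere.

If it belongs to Step (2), then $k$ is the largest value of $f-h$. Put
$g=\min(f,h+k-1)$. Then $g(s)=f(s)-1$ where $f(s)-h(s)=k$, and $g(s)=f(s)$
elsewhere.

In both cases this description of $g$ says that $B_1=M(f,g)$ and $C=M(g,h)$.
In particular $B_1,C\in\Theta_d$. By induction, Lemma~\ref{lem:max} and
Theorem~\ref{thm:adm},
\[
m_A=[B_1]\,m_C=[B_1]\bigl([C]+\lt\bigr)=[A]+\lt .
\]
The last assertion follows from Lemma~\ref{lem:order}.
\end{proof}

\begin{cor}[Lai--Luo]\label{cor:basis}
The elements $m_A$, $A\in\Theta_d$, are bar invariant and form a
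$\ZZ[v,v^{-1}]$-basis of $\Sq$.
\end{cor}
\begin{proof}
Each factor of $m_A$ is bar invariant by Lemma~\ref{lem:bar}. By (W3) there are
only finitely many $A'\prec A$, so the unitriangular relations of
Theorem~\ref{thm:main} can be inverted over $\ZZ[v,v^{-1}]$.
\end{proof}

\begin{rmk}\label{rmk:conv}
The proof shows that $\co(B_r)=\ro(B_{r+1})$, which is the rule used in
\cite{LL17} to fix the diagonal entries. We have corrected some misprints in
the arXiv text of that paper. The reflection $s_d$ should be omitted from the
generators of $W_\ld$, and the two cases in the definition of $\sigma_{ij}$
should be interchanged; on both points we follow \cite{DF14}. In Step (7) of
its algorithm, $E_{i+1,i}$ should be $E_{i+k,i+k-1}$ (see
Example~\ref{exa}). Finally, the matrix left at the end of the algorithm is a
further factor, as it is in \cite[Example~3.10]{LL17}.
\end{rmk}

\subsection{An example}
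Let $E_{ij}$ be the matrix with entry $1$ in the positions $(i+rn,j+rn)$,
$r\in\ZZ$, and $0$ elsewhere.

\begin{exa}\label{exa}
Take $n=2$, $d=21$ and the matrix of \cite[Example~3.10]{LL17},
\[
A=E_{01}+2E_{02}+3E_{03}+4E_{12}+5E_{21}+6E_{20}.
\]
Split $\{1,\dots,21\}$ into blocks of sizes $1,\dots,6$, and consider the
following functions, each constant on every block.
\[
\begin{array}{l|cccccc}
\text{size of the block}&1&2&3&4&5&6\\ \hline
f_0&0&0&0&1&2&2\\
f_1=\max(f_0,h-2)&0&0&1&1&2&2\\
f_2=\max(f_1,h-1)&0&1&2&1&2&2\\
f_3=\max(f_2,h)&1&2&3&2&2&2\\
f_4=\min(f_3,h+1)&1&2&3&2&2&1\\
f_5=h&1&2&3&2&1&0
\end{array}
\]
Then $A=M(f_0,h)$, and the factors $B_r=M(f_{r-1},f_r)$ are
\begin{align*}
B_1&=4E_{11}+14E_{22}+3E_{23},&
B_2&=4E_{11}+3E_{12}+12E_{22}+2E_{23},\\
B_3&=6E_{12}+11E_{22}+4E_{23},&
B_4&=4E_{11}+6E_{21}+11E_{22},\\
B_5&=6E_{10}+4E_{11}+5E_{21}+6E_{22}.
\end{align*}
The additivity \eqref{eq:add} reads $d_A=242=42+36+44+66+54$. The first row of
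$B_4$ must have sum $4$, so its off-diagonal part cannot be $6E_{10}$. This
shows the need for the correction to Step (7) in Remark~\ref{rmk:conv}.
\end{exa}

\subsection{Modified quantum affine $\fgl_n$}
We finish with the extension indicated in \cite[\S3.5]{LL17}. Let $n\geq2$. Let
$\widetilde\Theta$ be the set of integer matrices $A$ such that $A+pI$ lies in
some $\Theta_{d'}$ for all large $p$, where $I$ is the identity matrix. The
order $\leq_a$ is defined on $\widetilde\Theta$ by the same formulas.

Du and Fu \cite[\S\S6--7]{DF14} realize modified quantum affine $\fgl_n$ as an
algebra $\dK$ with basis $\{[A]\mid A\in\widetilde\Theta\}$. Its structure is
defined by the following stabilization property. Given
$B_1,\dots,B_N\in\widetilde\Theta$ with $\co(B_r)=\ro(B_{r+1})$, there are
$G_Z\in\QQ(v)[v',v'^{-1}]$, indexed by $Z\in\widetilde\Theta$ and almost all
zero, such that
\[
[B_1+pI]\cdots[B_N+pI]=\sum_ZG_Z(v,v^{-p})\,[Z+pI]\qquad(p\gg0).
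\]
In $\dK$ one has $[B_1]\cdots[B_N]=\sum_ZG_Z(v,1)[Z]$. The bar involution of
$\dK$ is obtained in the same way from the expansions of $\overline{[A+pI]}$.
The proof of this property uses the multiplication formulas. We quote it only
here, where it is needed to define $\dK$.

Algorithm~\ref{alg} makes sense for $A\in\widetilde\Theta$ and gives an element
$m_A=[B_1]\cdots[B_N]$ of $\dK$.

\begin{cor}
The elements $m_A$, $A\in\widetilde\Theta$, form a bar-invariant basis of $\dK$,
and $m_A-[A]$ is a linear combination of the $[Z]$ with $Z<_aA$.
\end{cor}
\begin{proof}
Adding $pI$ commutes with the algorithm and does not affect $\leq_a$. By
Theorem~\ref{thm:main}, for all large $p$ we have $G_A(v,v^{-p})=1$, and
$G_Z(v,v^{-p})=0$ unless $Z\leq_aA$. A Laurent polynomial in $v'$ is determined
by infinitely many of its values, so the same equations hold at $v'=1$. Bar
invariance follows from Lemma~\ref{lem:bar} in the same way. Finally, there are
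only finitely many $Z\leq_aA$. Indeed, $0\leq z_{ij}\leq\sigma_{ij}(A)$ for
$i\neq j$, the upper bound vanishes for large $|i-j|$, and the row sums
determine the diagonal of $Z$. Hence the $m_A$ form a basis.
\end{proof}

\begin{thebibliography}{EKLP23}\frenchspacing

\bibitem[BB05]{BB05}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate
Texts in Mathematics, vol.~231, Springer, New York, 2005.

\bibitem[BLM90]{BLM90}
A.~Beilinson, G.~Lusztig, and R.~MacPherson, \emph{A geometric setting for the
quantum deformation of $\mathrm{GL}_n$}, Duke Math. J. \textbf{61} (1990),
655--677.

\bibitem[DDF12]{DDF12}
B.~Deng, J.~Du, and Q.~Fu, \emph{A double Hall algebra approach to affine
quantum Schur--Weyl theory}, London Math. Soc. Lecture Note Series, vol.~401,
Cambridge University Press, 2012.

\bibitem[DDX07]{DDX07}
B.~Deng, J.~Du, and J.~Xiao, \emph{Generic extensions and canonical bases for
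cyclic quivers}, Canad. J. Math. \textbf{59} (2007), 1260--1283.

\bibitem[DF14]{DF14}
J.~Du and Q.~Fu, \emph{The integral quantum loop algebra of $\fgl_n$},
arXiv:1404.5679.

\bibitem[DF15]{DF15}
J.~Du and Q.~Fu, \emph{Quantum affine $\fgl_n$ via Hecke algebras}, Adv. Math.
\textbf{282} (2015), 23--46.

\bibitem[EK23]{EK23}
B.~Elias and H.~Ko, \emph{A singular Coxeter presentation}, Proc. London Math.
Soc. \textbf{126} (2023); arXiv:2105.08563.

\bibitem[EKLP23]{EKLP23}
B.~Elias, H.~Ko, N.~Libedinsky, and L.~Patimo, \emph{Subexpressions and the
Bruhat order for double cosets}, arXiv:2307.15726.

\bibitem[FS14]{FS14}
Q.~Fu and T.~Shoji, \emph{Positivity properties for canonical bases of modified
quantum affine $\mathfrak{sl}_n$}, arXiv:1407.4228.

\bibitem[Gre99]{Gr99}
R.~M. Green, \emph{The affine $q$-Schur algebra}, J. Algebra \textbf{215}
(1999), 379--411.

\bibitem[GV93]{GV93}
V.~Ginzburg and E.~Vasserot, \emph{Langlands reciprocity for affine quantum
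groups of type $A_n$}, Internat. Math. Res. Notices (1993), no.~3, 67--85.

\bibitem[LL17]{LL17}
C.-J.~Lai and L.~Luo, \emph{An elementary construction of monomial bases of
modified quantum affine $\fgl_n$}, J. London Math. Soc. \textbf{96} (2017),
15--27; arXiv:1506.07263.

\bibitem[Lus99]{Lu99}
G.~Lusztig, \emph{Aperiodicity in quantum affine $\fgl_n$}, Asian J. Math.
\textbf{3} (1999), 147--177.

\bibitem[VV99]{VV99}
M.~Varagnolo and E.~Vasserot, \emph{On the decomposition matrices of the
quantized Schur algebra}, Duke Math. J. \textbf{100} (1999), 267--297.

\bibitem[Wil08]{Wi08}
G.~Williamson, \emph{Singular Soergel bimodules}, Ph.D. thesis,
Albert-Ludwigs-Universit\"at Freiburg, 2008.

\end{thebibliography}
\end{document}
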